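\documentclass[pra, twocolumn]{revtex4-1}

\usepackage{amsmath,amssymb}

\begin{document}

\title{Route to topological edge modes in ultracold fermions without Raman lasers}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We show that one radio-frequency (RF) tone can turn a two-component Fermi gas into a quasi-1D topological superfluid, with no Raman lasers, no additional hyperfine states, and no modulation of the trap. The atoms hop along a planar chain which meanders across a node of the RF field, and are paired by a superfluid reservoir. We find the Bogoliubov-de Gennes phase diagram in closed form and construct the Majorana edge modes. The gap can approach the tunneling energy, which we prove is the largest value allowed in any chain with the same tunneling. To leading order in the tunneling, the construction extends to on-site interactions of any strength. In $^6{\rm Li}$ the scheme has neither Raman scattering nor spin-exchange loss, and its three-body coefficient is over five orders of magnitude below that of the four-state proposal of Xu, Gu, and Mueller. We estimate a lifetime of several seconds at one hundred times their density.
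\end{abstract}

\maketitle

\section{Introduction}

A paired Fermi gas with Raman-induced spin-orbit coupling is predicted to support Majorana edge modes \cite{Jiang, Wei1}. The Raman beams also scatter photons, and in alkali atoms no detuning makes the scattering negligible relative to the coupling \cite{Wei2}. Xu, Gu, and Mueller \cite{Xu} reduced the heating of $^6{\rm Li}$ by using four hyperfine states and coupling only a minority of the atoms to the light. Each of those atoms still scatters about 125 photons per second, and the extra states bring collisions which limit the lifetime to $0.2\,{\rm s}$ at a density of $10^{11}\,{\rm cm^{-3}}$. Here we show how to remove both the Raman light and the extra states.

Interest in these systems comes from the prospect of building Kitaev's chain \cite{Kitaev} out of $s$-wave pairing \cite{Lutchyn, Oreg}. Raman coupling remains a standard ingredient of proposals for topological superfluids \cite{WangZhou}, but several remedies for its heating are known. Lanthanides scatter fewer photons \cite{Nascimbene, Cui}, although dipolar relaxation limited a spin-orbit coupled dysprosium gas to about $0.4\,{\rm s}$ \cite{Burdick}. Clock transitions avoid the scattering, but populate a metastable state with inelastic collisions \cite{Kolkowitz}. Pulsed or modulated magnetic gradients need no light \cite{Anderson, XuYou, Struck, Shteynas, Burba}. They drive the atomic motion, however, and they rely on a difference of magnetic moments which is only $10^{-3}\mu_B$ for the resonant states of $^6{\rm Li}$. Atom chips can supply static couplings if they are patterned on the scale of the lattice \cite{Goldman}.

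Our proposal uses a single RF field whose amplitude varies linearly in space. All of the short-distance structure resides in a static, spin-independent trap. In the rotating frame, an atom moving along a meandering chain sees a Zeeman field which rocks back and forth but never winds. We prove that such a field cannot produce a gapped topological phase if the pairing is uniform. It does produce one if the pairing alternates in strength and the site energies oscillate a quarter period out of step with the meander.

We have in mind the two lowest states of $^6{\rm Li}$, $\vert1\rangle$ and $\vert2\rangle$, near their Feshbach resonance at $832\,{\rm G}$. Their splitting is $76\,{\rm MHz}$. The same two states make up the reservoir, which lies next to the chain, as in Ref.~\cite{Nascimbene}. Programmable lattice geometries have been demonstrated for this atom \cite{Yan}, and oscillating field gradients are used to control trapped ions \cite{Ospelkaus}.

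The closest antecedents of our model are in solid state physics. A rotating Zeeman field is equivalent to spin-orbit coupling \cite{Braunecker, Choy}, a fact which also underlies recent work on helical magnets \cite{Luo}. Kjaergaard, W\"olms, and Flensberg found numerically that the rotation need not be monotonic, using a magnet array in which two field components vary \cite{Kjaergaard}. Heimes, Kotetes, and Sch\"on used one staggered and one uniform component, together with a supercurrent \cite{Heimes}. We also borrow the idea of tuning individual sites until they form Kitaev's chain \cite{Sau, Fulga, Miles}, and our projection follows Fulga \textit{et al.} \cite{Fulga}. To our knowledge, it has not previously been shown that a single field gradient suffices, with spin-independent tunneling and no supercurrent.

Section II defines the model, and section III derives its phase diagram and edge modes. In section IV we include interactions and show that the gap is asymptotically optimal. The last sections estimate the heating and collisional losses.

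\section{Theoretical Model}

Two wires running along $x$ at $y=\pm w$, each carrying a current $I\cos\omega t$, produce the field $B'(0,z,y)\cos\omega t$ near their midline, with $|B'|=\mu_0I/(\pi w^2)$. We put the bias field $B$ along $y$, so that the transverse RF amplitude is $B'y$. In the rotating wave approximation, and in the basis $\vert\!\uparrow,\downarrow\rangle=(\vert1\rangle\pm\vert2\rangle)/\sqrt2$, an atom feels
\begin{equation}
\delta\,\sigma_x+\tfrac12\mu_{12}B'y\,\sigma_z ,
\end{equation}
where $2\delta/\hbar$ is the detuning. The hyperfine coupling $A_{\rm hf}=h\times152\,{\rm MHz}$ admixes the opposite electron spin with amplitude $A_{\rm hf}/(\sqrt2g_S\mu_BB)$. The transition moment is therefore $\mu_{12}\approx A_{\rm hf}/(2\sqrt2B)\approx h\times65\,{\rm kHz/G}$.

We place site $j$ at $x_j=jd$, $y_j=d\sin(\pi j/2)$. This is a nearest-neighbor path on a square lattice. The Hamiltonian is $H=\sum_jH_j+H_{\rm T}$, where
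\begin{align}
H_j={}&c_j^\dagger\left(\epsilon_j+\delta\sigma_x+\Omega_j\sigma_z\right)c_j
+\Delta_j\left(c_{j\uparrow}^\dagger c_{j\downarrow}^\dagger+{\rm H.c.}\right)\nonumber\\
&+U\left(n_{j\uparrow}-\tfrac12\right)\left(n_{j\downarrow}-\tfrac12\right)
\end{align}
describes one site, with $c_j=(c_{j\uparrow},c_{j\downarrow})^T$, and
\begin{equation}
H_{\rm T}=-J\sum_j\left(c_j^\dagger c_{j+1}+{\rm H.c.}\right)
\end{equation}
describes tunneling. We take $J,\delta>0$. The site energy $\epsilon_j$ includes the chemical potential, $U$ is the interaction, and $\Delta_j\geq0$ is the pairing induced by the reservoir. As in Ref.~\cite{Xu}, the order parameter of the reservoir is treated as a given mean field. The pattern is
\begin{equation}
\Omega_j=\Omega\sin\frac{\pi j}{2},\quad
\epsilon_j=\epsilon\cos\frac{\pi j}{2},\quad
\Delta_{j+2}=\Delta_j ,
\label{eq:pattern}
\end{equation}
with $\Omega=\mu_{12}B'd/2$. The amplitudes $\Delta_0$ and $\Delta_1$ are set by the barriers between the reservoir and the even and odd sites.

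We first take $U=0$. Writing $c_j=(\gamma_j+i\tilde\gamma_j)/2$ in terms of Majorana operators gives $H=(i/2)\gamma^TM\tilde\gamma+{\rm const}$. The real matrix $M$ acts on a sequence of two-component vectors as
\begin{gather}
(M\psi)_j=M_j\psi_j-J(\psi_{j-1}+\psi_{j+1}),\label{eq:M}\\
M_j=\begin{bmatrix}\epsilon_j+\Omega_j&\delta-\Delta_j\\ \delta+\Delta_j&\epsilon_j-\Omega_j\end{bmatrix}.
\end{gather}
The Bogoliubov-de Gennes (BdG) energies are the singular values of $M$. We write $E_g$ for the smallest of them in the infinite chain. A gapped periodic chain is topologically non-trivial when the determinants of its Bloch matrix at momenta $K=0$ and $K=\pi$ have opposite signs \cite{Kitaev, Tewari}.

\section{Topological edge modes}

We find that the chain is gapped and topologically non-trivial if and only if
\begin{equation}
\epsilon\,\Omega\neq0\quad{\rm and}\quad|X|<|Y|,
\label{eq:phase}
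\end{equation}
where
\begin{align}
X={}&\left(\epsilon^2+\Delta_0^2-\delta^2\right)\left(\Delta_1^2-\Omega^2-\delta^2\right)\nonumber\\
&-4J^2\left(\delta^2-\Delta_0\Delta_1\right),\\
Y={}&4J^2\delta\left(\Delta_1-\Delta_0\right).
\end{align}

To derive this condition we halve the unit cell. Equation (\ref{eq:pattern}) implies $M_{j+2}=-\sigma_zM_j\sigma_z$, so $M$ anticommutes with the unitary shift $(S\psi)_j=(-1)^j\sigma_z\psi_{j+2}$. It therefore maps the sector $S=\zeta$ into the sector $S=-\zeta$. A state in either sector is fixed by $(\psi_0,\psi_1)$. Using $\psi_2=\zeta\sigma_z\psi_0$ and $\psi_{-1}=-\zeta^{-1}\sigma_z\psi_1$, we can represent this map by
\begin{equation}
\mathcal M(\zeta)=\begin{bmatrix}M_0&P\\ Q&M_1\end{bmatrix},\quad
\begin{array}{l}P=-J(1-\zeta^{-1}\sigma_z),\\[2pt] Q=-J(1+\zeta\sigma_z).\end{array}
\label{eq:Mz}
\end{equation}
Since the blocks are $2\times2$, its determinant is
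\begin{equation*}
D=\det M_0\det M_1+\det P\det Q-{\rm tr}\left(\bar M_0P\bar M_1Q\right),
\end{equation*}
where the bar denotes the adjugate. Here $\det P\det Q=-J^4(\zeta-\zeta^{-1})^2$, and the trace is $J^2$ times
\begin{align*}
&(\delta-\Delta_0)(\delta+\Delta_1)(2+\zeta+\zeta^{-1})-2\epsilon\Omega(\zeta-\zeta^{-1})\\
&+(\delta+\Delta_0)(\delta-\Delta_1)(2-\zeta-\zeta^{-1}).
\end{align*}
For $\zeta=e^{ik}$ we obtain
\begin{equation}
D=X-Y\cos k+4J^4\sin^2k+4iJ^2\epsilon\Omega\sin k .
\label{eq:D}
\end{equation}

The operator $S^2$ translates by four sites, so the Bloch determinant at $K=2k$ is $D(\zeta)D(-\zeta)$. It equals $X^2-Y^2$ at $K=0$ and $|D(i)|^2$ at $K=\pi$. If $\epsilon\Omega\neq0$, then $D$ can vanish only at $k=0$ or $\pi$. The chain is then gapped unless $|X|=|Y|$, and it is non-trivial when $|X|<|Y|$. If $\epsilon\Omega=0$, then $D$ is real, and it cannot change sign without closing the gap. This proves Eq.~(\ref{eq:phase}).

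The same determinant gives the edge modes. The recurrence $M\psi=0$ has a four-dimensional space of solutions, which $S$ preserves. The eigenvalues of $S$ on this space are the roots of the quartic $\zeta^2D(\zeta)$. When Eq.~(\ref{eq:phase}) holds, $D(e^{ik})$ winds about the origin $\nu=\pm1$ times, so $2+\nu$ roots lie inside the unit circle.

Consider a chain occupying $j\geq1$. For $\nu=1$ three independent solutions decay exponentially at large $j$, while the boundary condition $\psi_0=0$ imposes only two constraints. A normalizable solution thus exists, and it can be taken real. The Majorana operator $\sum_j\psi_j\cdot\tilde\gamma_j$ then commutes with $H$. For $\nu=-1$ we use $M^T$ instead. Transposition reverses the sign of every $\Delta_j$, hence of $Y$ and $\nu$, and the same argument gives a mode $\sum_j\psi_j\cdot\gamma_j$.

These results also hold with explicit reservoir orbitals. Suppose site $j$ has no pairing of its own, but tunnels with amplitude $t_j=t_{j+2}$ to an orbital which has a gap $\Delta_{\rm S}$ and feels the same RF field. That orbital has the block $R_j=\delta\sigma_x+\Omega_j\sigma_z-i\Delta_{\rm S}\sigma_y$, with $R_j^2=b_j^2-\Delta_{\rm S}^2$ and $b_j^2=\delta^2+\Omega_j^2$. For $b_j<\Delta_{\rm S}$, eliminating it at zero energy adds $\kappa_jR_j$ to $M_j$, where $\kappa_j=t_j^2/(\Delta_{\rm S}^2-b_j^2)$. Dividing row and column $j$ by $\sqrt{1+\kappa_j}$ restores Eq.~(\ref{eq:M}), with $\Delta_j=\kappa_j\Delta_{\rm S}/(1+\kappa_j)$ and
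\begin{equation}
\epsilon\to\frac{\epsilon}{1+\kappa_0},\qquad
J^2\to\frac{J^2}{(1+\kappa_0)(1+\kappa_1)}.
\end{equation}

\section{Interactions and the gap}

We now restore $U$ and identify a working point. Define $E_j>0$ and two angles by $\epsilon_j+i\Delta_j=E_je^{i\phi_j}$ and $\Omega_j+i\delta=b_je^{i\alpha_j}$. With $e(\chi)=(\cos\chi,\sin\chi)^T$ we have $M_je(\chi)=E_je(\chi+\phi_j)+b_je(\alpha_j-\chi)$, and so
\begin{align}
M_je(r_j)&=(E_j+b_j)\,e(l_j),\nonumber\\
M_je(r_j+\tfrac\pi2)&=(E_j-b_j)\,e(l_j+\tfrac\pi2),
\end{align}
where $l_j=(\alpha_j+\phi_j)/2$ and $r_j=(\alpha_j-\phi_j)/2$. Each site thus has one high-energy and one low-energy quasiparticle. The latter is built from $\eta_j=e(l_j+\frac\pi2)\cdot\gamma_j$ and $\tilde\eta_j=e(r_j+\frac\pi2)\cdot\tilde\gamma_j$.

The interaction equals $U/4$ times the parity of the site, so it leaves the single-site eigenstates unchanged. The even states have energies $\epsilon_j\pm E_j+U/4$, and the odd states have $\epsilon_j\pm b_j-U/4$. The two states with no high-energy quasiparticle are degenerate when $E_j=b_j+U/2$. The other two then lie $2b_j$ and $2E_j$ above them.

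For any $U$, take $\delta>\max(0,-U/2)$ and $0<\theta<\pi/2$, and set
\begin{equation}
\begin{aligned}
\Omega&=\delta\tan\theta, &\epsilon&=(\delta+U/2)\sin\theta,\\
\Delta_1&=\delta\sec\theta+U/2,\quad &\Delta_0&=(\delta+U/2)\cos\theta .
\end{aligned}
\label{eq:point}
\end{equation}
Every site is now degenerate, with $\alpha_j=\pi/2-\theta\sin(\pi j/2)$ and $\phi_j=\pi/2-\theta\cos(\pi j/2)$. Equivalently, $r_j=s_j\theta/2$ and $l_j=(\pi+s_{j+1}\theta)/2$, where $s_j=1,-1,-1,1$ for $j=0,1,2,3$ modulo 4.

Any term of $H_{\rm T}$ containing a high-energy operator takes a site out of its doublet. To first order in $J$ we are left with
\begin{align*}
H_{\rm eff}=-\frac{iJ}{2}\sum_j\big[&\cos(l_j-r_{j+1})\,\eta_j\tilde\eta_{j+1}\\
&+\cos(l_{j+1}-r_j)\,\eta_{j+1}\tilde\eta_j\big].
\end{align*}
Since $l_j-r_{j+1}=\pi/2$ and $l_{j+1}-r_j=\pi/2-s_j\theta$, a chain of $N$ sites has
\begin{equation}
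H_{\rm eff}=-\frac i2J\sin\theta\sum_{j=1}^{N-1}s_j\,\eta_{j+1}\tilde\eta_j .
\label{eq:kitaev}
\end{equation}
This is Kitaev's chain at its ideal point. The operators $\eta_1$ and $\tilde\eta_N$ are unpaired, and the gap is $J\sin\theta$ for every $U$.

Higher orders add short-ranged, parity-conserving terms of size $J^2/\Lambda$, where $\Lambda=\min(2\delta,2\delta+U)$ \cite{Bravyi}. Kitaev's phase is stable against weak terms of this kind \cite{Kitaev, Frohlich}. Our result for $U\neq0$ is thus perturbative, with small parameter $J/(\Lambda\sin\theta)$.

Strong interactions may also reduce the amplitude for adding a second atom to a site by a factor $\rho$. The even state $\cos(\phi_j/2)\vert0\rangle-\sin(\phi_j/2)\vert\!\uparrow\downarrow\rangle$ then enters the projection with its second amplitude multiplied by $\rho$. Retuning $\phi_j$ at fixed $E_j$, so that $\rho\tan(\phi_j/2)$ equals the former $\tan(\phi_j/2)$, restores Eq.~(\ref{eq:kitaev}). Each bond retains at least a fraction $\rho^2$ of its strength.

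We next ask how large the gap could be in any design. In a non-trivial BdG chain,
\begin{equation}
E_g\leq J,\qquad E_g\leq|\Omega|,\qquad E_g\leq\frac{\Delta_{\max}-\Delta_{\min}}{2}.
\label{eq:bounds}
\end{equation}
Related limits for the Rashba wire are discussed in Ref.~\cite{Lesser}. All three bounds follow from Weyl's inequality: a perturbation of the BdG matrix with norm below $E_g$ cannot close the gap, and so cannot change the topology. In each case we exhibit a perturbation of the stated norm which leaves a chain that is gapless or trivial.

For the first bound, delete every second bond. This has norm $J$ and leaves isolated dimers. The argument allows arbitrary on-site terms, including a Raman helix, and any nearest-neighbor tunneling matrices of norm at most $J$.

For the second, delete the couplings $\Omega_j$. One spin component is then conserved, and its rotations act orthogonally on the real space of zero modes at an end. A rotation by $2\pi$ acts as $-1$ and is connected to the identity, so the number of modes is even. This argument applies equally to any Raman scheme which conserves a spin component when the Raman coupling $\Omega$ is removed, such as that of Ref.~\cite{Xu}.

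For the third, replace every $\Delta_j$ by $\Delta=(\Delta_{\max}+\Delta_{\min})/2$. For any periodic arrangement of sites, the Bloch matrix ordered by spin becomes
\begin{equation*}
\begin{bmatrix}h_+&\delta-\Delta\\ \delta+\Delta&h_-\end{bmatrix},
\end{equation*}
with Hermitian $h_\pm(K)$ and scalar off-diagonal blocks. Its determinant is $\det(h_+h_--\delta^2+\Delta^2)$. This is real, because $h_+h_-$ and its adjoint $h_-h_+$ have the same characteristic polynomial. It cannot change sign without vanishing. Thus uniform pairing never gives a gapped topological phase in our RF field, whatever the shape of the chain.

Our chain approaches the first bound. Take Eq.~(\ref{eq:point}) with $U=0$, for which $X=0<Y$ at every $J$. Split the BdG matrix into a low-energy block $\mathcal K$, a high-energy block $\mathcal L$, and their coupling $\mathcal W$. The spectrum of $\mathcal K$ is $\pm J\sin\theta$, that of $\mathcal L$ has modulus at least $2\delta-2J$, and $\|\mathcal W\|\leq2J$. If $3J<2\delta$, an eigenvalue $E$ with $|E|\leq J$ makes $\mathcal K-E-\mathcal W(\mathcal L-E)^{-1}\mathcal W^\dagger$ singular. Hence
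\begin{equation}
J\sin\theta-\frac{4J^2}{2\delta-3J}\leq E_g\leq J ,
\end{equation}
and $E_g/J\to1$ as $J/\delta\to0$ and $\theta\to\pi/2$. At a given tunneling, giving up the Raman helix does not lower the attainable gap.

When pairing is the smallest scale, the chain approaches the third bound instead. Take $\Delta_0=0$, $\Omega>0$, and $0<\epsilon<\delta$, and choose $J$ so that $X=0$. As $\Delta_1\to0$, Eq.~(\ref{eq:D}) places the minima of $|D|$ at $k=0$ and $\pi$. At $\Delta_1=0$ the only right and left null vectors of $\mathcal M(1)$ are
\begin{equation*}
v_R=(\delta,-\epsilon,\lambda\Omega,\lambda\delta)^T,\quad
v_L=(-\epsilon,\delta,\lambda\delta,-\lambda\Omega)^T,
\end{equation*}
where $\lambda=[(\delta^2-\epsilon^2)/(\delta^2+\Omega^2)]^{1/2}$. Both have squared norm $2\delta^2$, and $v_L^T(\partial\mathcal M/\partial\Delta_1)v_R=\epsilon^2-\delta^2$. The point $k=\pi$ follows by exchanging the spins and reversing $\Omega$ and $\Delta_1$. The other three singular values stay finite, so
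\begin{equation}
E_g=\frac{\Delta_1}{2}\left(1-\frac{\epsilon^2}{\delta^2}\right)+O(\Delta_1^2).
\end{equation}
The coefficient tends to $1/2$ for $\epsilon\ll\delta$.

\section{Heating}

The $s$-wave interaction is invariant under spin rotations. In the rotating wave approximation, the chain and reservoir therefore have a time-independent Hamiltonian, and the RF field does not heat them. No optically excited state takes part in the coupling.

For order-of-magnitude estimates we consider sites with a trap frequency of $12\,{\rm kHz}$, for which $U/h\approx-12\,{\rm kHz}$ on resonance \cite{Busch}. Equation (\ref{eq:point}) is satisfied by
\begin{equation*}
(\delta,\Omega,\epsilon,\Delta_0,\Delta_1)=h\times(8,\,6,\,1.2,\,1.6,\,4)\,{\rm kHz}.
\end{equation*}
With $J/h=300\,{\rm Hz}$ we have $J\sin\theta=h\times180\,{\rm Hz}$ and $J^2/\Lambda\approx h\times20\,{\rm Hz}$. Allowing for $\rho<1$, we use $E_g\approx h\times100\,{\rm Hz}$. For $d=1\,\mu{\rm m}$ the gradient is $B'\approx19\,{\rm T/m}$, which requires $I\approx2\,{\rm A}$ at $w=200\,\mu{\rm m}$. The counter-rotating terms give shifts of order $\Omega^2/\hbar\omega<h\times1\,{\rm Hz}$.

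A unitary reservoir of density $10^{13}\,{\rm cm^{-3}}$ has $E_F\approx h\times37\,{\rm kHz}$ and $\Delta_{\rm S}\approx0.44E_F\approx h\times16\,{\rm kHz}$ \cite{Schirotzek}. If it lies beneath the chain, within $|y|\lesssim d$, it feels a Zeeman field of at most about $h\times10\,{\rm kHz}$. This is below the pair-breaking scale $\Delta_{\rm S}/\sqrt2$.

The only remaining light is that of the trap. At $1064\,{\rm nm}$, a lithium atom with light shift $V$ scatters at a rate $\Gamma\approx1.1\times10^{-8}\,V/\hbar$ \cite{Grimm}. For $V=h\times100\,{\rm kHz}$ this is $7\times10^{-3}\,{\rm s^{-1}}$, giving
\begin{equation}
E_g/\hbar\Gamma\sim10^5 .
\end{equation}
The Raman-coupled atoms of Ref.~\cite{Xu} have $\hbar\Gamma\approx\Omega/400$. By Eq.~(\ref{eq:bounds}) they obey $E_g/\hbar\Gamma\lesssim400$, for any laser intensity and any size of reservoir. Our estimate exceeds this ceiling by more than two orders of magnitude.

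Each trap photon deposits about two recoil energies, or $h\times60\,{\rm kHz}$. The energy per atom reaches $k_BT_c\approx0.17E_F$ after roughly $15\,{\rm s}$. Reference~\cite{Xu} finds $3\,{\rm s}$ from the Raman light alone.

\section{Two- and three-body losses}

The mixture of $\vert1\rangle$ and $\vert2\rangle$ has no exothermic spin-exchange channel. The processes which give $L_2\approx5\times10^{-13}\,{\rm cm^3/s}$ in the four-state scheme are therefore absent. Any three colliding atoms include two identical fermions, so recombination is suppressed by the Pauli principle \cite{Petrov}. The decay rate per atom is
\begin{equation}
\tau^{-1}=L_2\langle n\rangle+L_3\langle n^2\rangle .
\end{equation}
Measurements on this mixture at resonance give $L_3\sim10^{-27}\,{\rm cm^6/s}$, with an effective $L_2\lesssim10^{-14}\,{\rm cm^3/s}$ attributed to pairs \cite{Du}. With $\vert3\rangle$ present, as in Ref.~\cite{Xu}, one instead has $L_3\approx5\times10^{-22}\,{\rm cm^6/s}$ \cite{Huckans}.

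Our RF field lies about $5\,{\rm MHz}$ below the $\vert2\rangle\to\vert3\rangle$ transition, so it admixes $\vert3\rangle$ with a probability near $10^{-6}$. Even if this were counted as a real third component, it would not change the order of magnitude of $L_3$.

At $n=10^{11}\,{\rm cm^{-3}}$, where the four-state gas lives for $0.2\,{\rm s}$, these coefficients give $\tau\gtrsim10^3\,{\rm s}$, and the vacuum sets the lifetime. At our reservoir density of $10^{13}\,{\rm cm^{-3}}$ they give $\tau\approx5\,{\rm s}$, whereas the four-state gas would decay in $20\,\mu{\rm s}$. The higher density also helps the gap. At $10^{11}\,{\rm cm^{-3}}$ the Fermi energy is $h\times1.7\,{\rm kHz}$, so the ratio $\Omega/\mu=1/50$ used in Ref.~\cite{Xu} would restrict $E_g$ to about $h\times35\,{\rm Hz}$.

\section{Summary}

We have shown that a meandering chain in one RF gradient supports Majorana edge modes, using only the two collisionally stable states of $^6{\rm Li}$. For the BdG model we derived the exact phase boundary and three upper bounds on the gap, two of which the chain approaches. With on-site interactions of any strength, it can be tuned to the ideal Kitaev chain at first order in the tunneling. Raman scattering, spin exchange, and three-component recombination are eliminated, so the estimated lifetime is that of an ordinary trapped two-component gas.

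The experimental numbers are estimates, since we have not derived $\Delta_j$ and $J$ from a particular trap potential. Our example needs a temperature below about $5\,{\rm nK}$, which is only $0.3\%$ of the Fermi temperature of the reservoir. It also needs site energies stable to about $h\times100\,{\rm Hz}$, and an RF node held to within $dE_g/\Omega\approx20\,{\rm nm}$. Cooling and stability are thus the remaining obstacles. The edge modes could be detected by site-resolved RF spectroscopy \cite{Wei1}, where Eq.~(\ref{eq:kitaev}) predicts a zero-energy line concentrated on the two end sites.

\begin{thebibliography}{99}
\bibitem{Jiang} L. Jiang \textit{et al.}, Phys. Rev. Lett. \textbf{106}, 220402 (2011).
\bibitem{Wei1} R. Wei and E. J. Mueller, Phys. Rev. A \textbf{86}, 063604 (2012).
\bibitem{Wei2} R. Wei and E. J. Mueller, Phys. Rev. A \textbf{87}, 042514 (2013).
\bibitem{Xu} J. Xu, Q. Gu, and E. J. Mueller, arXiv:1311.3892.
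\bibitem{Kitaev} A. Yu. Kitaev, Phys. Usp. \textbf{44}, 131 (2001).
\bibitem{Lutchyn} R. M. Lutchyn, J. D. Sau, and S. Das Sarma, Phys. Rev. Lett. \textbf{105}, 077001 (2010).
\bibitem{Oreg} Y. Oreg, G. Refael, and F. von Oppen, Phys. Rev. Lett. \textbf{105}, 177002 (2010).
\bibitem{WangZhou} Y.-H. Wang and X.-C. Zhou, arXiv:2611.04015.
\bibitem{Nascimbene} S. Nascimb\`ene, J. Phys. B \textbf{46}, 134005 (2013).
\bibitem{Cui} X. Cui, B. Lian, T.-L. Ho, B. L. Lev, and H. Zhai, Phys. Rev. A \textbf{88}, 011601(R) (2013).
\bibitem{Burdick} N. Q. Burdick, Y. Tang, and B. L. Lev, Phys. Rev. X \textbf{6}, 031022 (2016).
\bibitem{Kolkowitz} S. Kolkowitz \textit{et al.}, Nature \textbf{542}, 66 (2017).
\bibitem{Anderson} B. M. Anderson, I. B. Spielman, and G. Juzeli\=unas, Phys. Rev. Lett. \textbf{111}, 125301 (2013).
\bibitem{XuYou} Z.-F. Xu, L. You, and M. Ueda, Phys. Rev. A \textbf{87}, 063634 (2013).
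\bibitem{Struck} J. Struck, J. Simonet, and K. Sengstock, Phys. Rev. A \textbf{90}, 031601(R) (2014).
\bibitem{Shteynas} B. Shteynas \textit{et al.}, Phys. Rev. Lett. \textbf{123}, 033203 (2019).
\bibitem{Burba} D. Burba \textit{et al.}, arXiv:2406.01619.
\bibitem{Goldman} N. Goldman \textit{et al.}, Phys. Rev. Lett. \textbf{105}, 255302 (2010).
\bibitem{Yan} Z. Z. Yan \textit{et al.}, Phys. Rev. Lett. \textbf{129}, 123201 (2022).
\bibitem{Ospelkaus} C. Ospelkaus \textit{et al.}, Nature \textbf{476}, 181 (2011).
\bibitem{Braunecker} B. Braunecker, G. I. Japaridze, J. Klinovaja, and D. Loss, Phys. Rev. B \textbf{82}, 045127 (2010).
\bibitem{Choy} T.-P. Choy, J. M. Edge, A. R. Akhmerov, and C. W. J. Beenakker, Phys. Rev. B \textbf{84}, 195442 (2011).
\bibitem{Luo} X.-J. Luo, Z.-T. Sun, X. Feng, M. Tian, and K. T. Law, arXiv:2603.15147.
\bibitem{Kjaergaard} M. Kjaergaard, K. W\"olms, and K. Flensberg, Phys. Rev. B \textbf{85}, 020503(R) (2012).
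\bibitem{Heimes} A. Heimes, P. Kotetes, and G. Sch\"on, Phys. Rev. B \textbf{90}, 060507(R) (2014).
\bibitem{Sau} J. D. Sau and S. Das Sarma, Nat. Commun. \textbf{3}, 964 (2012).
\bibitem{Fulga} I. C. Fulga, A. Haim, A. R. Akhmerov, and Y. Oreg, New J. Phys. \textbf{15}, 045020 (2013).
\bibitem{Miles} S. Miles, D. van Driel, M. Wimmer, and C.-X. Liu, arXiv:2309.15777.
\bibitem{Tewari} S. Tewari and J. D. Sau, Phys. Rev. Lett. \textbf{109}, 150408 (2012).
\bibitem{Bravyi} S. Bravyi, D. P. DiVincenzo, and D. Loss, Ann. Phys. (N.Y.) \textbf{326}, 2793 (2011).
\bibitem{Frohlich} J. Fr\"ohlich and A. Pizzo, Commun. Math. Phys. \textbf{375}, 2039 (2020).
\bibitem{Lesser} O. Lesser, K. Flensberg, F. von Oppen, and Y. Oreg, arXiv:2012.03951.
\bibitem{Busch} T. Busch, B.-G. Englert, K. Rz\c{a}\.zewski, and M. Wilkens, Found. Phys. \textbf{28}, 549 (1998).
\bibitem{Schirotzek} A. Schirotzek, Y. Shin, C. H. Schunck, and W. Ketterle, Phys. Rev. Lett. \textbf{101}, 140403 (2008).
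\bibitem{Grimm} R. Grimm, M. Weidem\"uller, and Yu. B. Ovchinnikov, Adv. At. Mol. Opt. Phys. \textbf{42}, 95 (2000).
\bibitem{Petrov} D. S. Petrov, C. Salomon, and G. V. Shlyapnikov, Phys. Rev. Lett. \textbf{93}, 090404 (2004).
\bibitem{Du} X. Du, Y. Zhang, and J. E. Thomas, Phys. Rev. Lett. \textbf{102}, 250402 (2009).
\bibitem{Huckans} J. H. Huckans, J. R. Williams, E. L. Hazlett, R. W. Stites, and K. M. O'Hara, Phys. Rev. Lett. \textbf{102}, 165302 (2009).
\end{thebibliography}

\end{document}
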